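\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Undecidability of subelliptic estimates for $(0,q)$ forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kohn's algorithm has no complete counterpart beyond pseudoconvex domains. For all $n>q\ge102$, no algorithm can decide whether a domain in $\C^n$ defined by a polynomial with rational coefficients admits a subelliptic estimate for $(0,q)$ forms at a given boundary point. Moreover, no computable system of rules for generating multipliers can establish all the estimates that hold. The domains we use differ from Kohn's special domains only in that the squares may carry signs. We also show that subellipticity is not a semialgebraic condition on the coefficients. Our main tool is a family of polynomial weights, built on a curve of genus two, whose spectral gap detects whether a real parameter is an integer.
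\end{abstract}
\maketitle

\section{Introduction}

A subelliptic estimate for the $\db$-Neumann problem is an analytic inequality, yet J.J.~Kohn showed in \cite{K79} that it can be proved by a finite algebraic computation with the defining function.

\begin{Def}[\cite{K79}]
Let $p$ be a smooth boundary point of a domain $\Omega\subset\C^n$. A smooth function germ $f$ at $p$ is a \emph{multiplier} of order $\eps>0$ for $(0,q)$ forms if
\[
\|fu\|_\eps^2\le C\big(\|\db u\|^2+\|\db^*u\|^2+\|u\|^2\big)
\]
for all smooth $(0,q)$ forms $u\in\Dom\db^*$ supported in a fixed neighborhood of $p$ in $\overline\Omega$. Here $\|\cdot\|_\eps$ is the tangential Sobolev norm. If $f=1$ is such a multiplier, we say that a \emph{subelliptic estimate} of order $\eps$ holds at $p$.
\end{Def}

Kohn's algorithm produces new multipliers from old ones and stops when it reaches $f=1$. On real-analytic \emph{pseudoconvex} boundaries it is complete: by \cite{K79,DF78} and Catlin's necessity theorem \cite{Ca83}, it stops whenever a subelliptic estimate holds. For smooth pseudoconvex boundaries the estimates are characterized by finite type \cite{Ca83,Ca87}.

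Much subsequent work concerns the effectiveness of the algorithm, particularly on the \emph{special domains}
\begin{equation}\label{special}
\Re z_n+\sum_j|F_j(z_1,\ldots,z_{n-1})|^2<0,\qquad F_j\text{ holomorphic}.
\end{equation}
Effective procedures for $q=1$ are due to Siu \cite{S10,S17}, Catlin--D'Angelo \cite{CD10} and Kim--Zaitsev \cite{KZ20}. Kim and Zaitsev \cite{KZ21} then treated every $q$.

Neither the estimate nor the notion of multiplier involves pseudoconvexity. Kohn expected his method to apply much more widely \cite[\S1]{K79}, and Siu \cite{S17} has developed multipliers for general systems of partial differential equations. For domains that are not pseudoconvex, H\"ormander's condition $Z(q)$ characterizes the estimate of order $1/2$ \cite{H65}. Results for smaller orders require additional structure of the Levi form; see \cite[\S8]{K79} and \cite{De80,Ho85,KhZ11}. Examples of Maire \cite{Ma80}, Journ\'e--Tr\'epreau \cite{JT06} and Kohn \cite{K05} show how delicate subellipticity is for systems of complex vector fields. This leaves the following basic question.

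\begin{Prob}\label{prob}
Is there an algebraic criterion for subelliptic estimates on general domains, or an algorithm of Kohn's type that finds all of them, at least when the boundary is given by a polynomial?
\end{Prob}

\subsection{Main results}
We answer both parts of Problem~\ref{prob} in the negative. It is enough to allow signs in \eqref{special}.

\begin{Def}
A \emph{signed special domain} is a domain
\[
\Omega_\Phi=\{\Re z_n+\Phi(z_1,\ldots,z_{n-1})<0\}\subset\C^n,
\]
where $\Phi$ is a real polynomial with $\Phi(0)=0$. We call $\Phi$ \emph{rational} if its coefficients with respect to $\Re z_j,\Im z_j$ are rational.
\end{Def}

Diagonalizing the Hermitian matrix of coefficients gives $\Phi=\sum|F_j|^2-\sum|G_j|^2$ with holomorphic polynomials $F_j,G_j$, which explains the name.

\begin{Thm}\label{main}
Let $n>q\ge102$. There are $N$ and $\eps>0$ such that the following hold for rational polynomials $\Phi$ of degree at most $N$.
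\begin{enumerate}
\item No algorithm decides, given $\Phi$, whether a subelliptic estimate for $(0,q)$ forms holds for $\Omega_\Phi$ at $0$.
\item Suppose that an algorithm stops only on inputs $\Phi$ for which such an estimate holds. Then there is a $\Phi$ for which the estimate of order $\eps$ holds but the algorithm never stops.
\end{enumerate}
\end{Thm}

Part (2) applies to every computable system of valid rules for generating multipliers. Whichever rules are added to those of Kohn, there is a subelliptic domain on which they never produce $f=1$.

Theorem~\ref{main} comes from an explicit translation of Diophantine equations into domains. We write $\N=\{0,1,2,\ldots\}$.

\begin{Thm}\label{dioph}
Let $m,d\ge1$ and $n>q\ge11m+3$. There is $\eps>0$ such that to each real polynomial $P$ of degree at most $d$ in $m$ variables one can assign a signed special domain $\Omega_{\Phi_P}\subset\C^n$ with the following properties.
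\begin{enumerate}
\item If $\inf_{\N^m}|P|>0$, a subelliptic estimate of order $\eps$ for $(0,q)$ forms holds at $0$.
\item If $P$ has a zero in $\N^m$, no subelliptic estimate for $(0,q)$ forms holds at $0$.
\item The degree of $\Phi_P$ is bounded independently of $P$, and its coefficients are fixed rational polynomials in the coefficients of $P$.
\end{enumerate}
\end{Thm}

For instance, the Riemann hypothesis is equivalent to the unsolvability of a Diophantine equation \cite{DMR76}, and hence to a single subelliptic estimate. Taking $P(k)=k-c$, we obtain:

\begin{Cor}
For $n>q\ge14$ there is a family $\Phi_c$, polynomial in $c\in\R$, such that a subelliptic estimate for $(0,q)$ forms holds for $\Omega_{\Phi_c}$ at $0$ if and only if $c\notin\N$. In particular, among polynomials of sufficiently large fixed degree, subellipticity is not a semialgebraic condition on the coefficients.
\end{Cor}

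The same construction applies to the systems of complex vector fields considered in \cite{K05}.

\begin{Cor}\label{fields}
Let $q\ge102$. No algorithm decides, given a rational real polynomial $\varphi$ on $\C^q$, whether the commuting vector fields $L_j=\partial_{\bar z_j}+i\varphi_{\bar z_j}\partial_t$ on $\C^q\times\R$ satisfy
\[
\|u\|_\eps^2\le C\Big(\sum_j\|L_ju\|^2+\|u\|^2\Big)
\]
for some $\eps>0$ and all test functions supported in some neighborhood of $0$.
\end{Cor}

\begin{Rem}
Our domains are not pseudoconvex, and their boundaries contain complex lines. The results say nothing about Kohn's conjectures for smooth pseudoconvex boundaries stated in \cite{KZ21}, and we do not know whether they extend to $q=1$. Related negative results in other areas include \cite{Ar70} on Lyapunov stability, \cite{DL84} on power series solutions, and \cite{CPW15} on spectral gaps of spin systems. We know of no earlier result of this kind for the $\db$-Neumann problem.
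\end{Rem}

\subsection{Spectral gaps and integer detectors}
We now describe the tools. Balls centered at $0$ are denoted by $B$ or $B(r)$.

\begin{Def}
The \emph{gap} of a smooth real function $\psi$ on an open set $U\subset\C^N$ is
\[
\lambda(\psi,U):=\inf_{0\ne f\in C_c^\infty(U)}
\frac{\int|\db f|^2e^{-\psi}}{\int|f|^2e^{-\psi}},
\qquad |\db f|^2=\sum_j|f_{\bar z_j}|^2 .
\]
We say that $\varphi$ has a \emph{gap of order $\eps$} if $\lambda(\tau\varphi,B)\ge c\tau^{2\eps}$ for some ball $B$, some $c>0$ and all large $\tau$.
\end{Def}

The first step is a standard kind of Fourier reduction.

\begin{Pro}\label{red}
Let $\varphi$ be a real polynomial on $\C^q$ with $\varphi(0)=0$, let $0<\eps\le1/2$, and put
\[
\Phi(z',z'')=-\varphi(z')+|z''|^2,\qquad(z',z'')\in\C^q\times\C^{n-1-q}.
\]
If $\varphi$ has a gap of order $\eps$, then a subelliptic estimate of order $\eps/2$ for $(0,q)$ forms holds for $\Omega_\Phi$ at $0$. Conversely, such an estimate of order $\eps$ implies that $\varphi$ has a gap of order $\eps/2$.
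\end{Pro}

Gaps are insensitive to bounded changes of the weight. The central point of the paper is that they can nevertheless recognize integers with arbitrary polynomial precision.

\begin{Thm}[Integer detectors]\label{det}
For every integer $D\ge1$ there are an integer $M\ge1$ and a real function $\Psi(Z;R,\xi)$, $Z\in\C^{10}$, which is a rational polynomial in $\Re Z,\Im Z,R,R^{-1},\xi$, with the following properties.
\begin{enumerate}
\item[(D1)] If $R$ is sufficiently large, $3/2\le\xi\le R$, $\dist(\xi,\Z)\ge R^{-D}$ and $R^{-1}\le\theta\le R$, then
\[
\lambda\big(\theta\Psi(\cdot\,;R,\xi),B(R^M)\big)\ge R^{1-2M}.
\]
\item[(D2)] For every integer $k\ge2$ and all sufficiently large $R$ there is $\xi$ with $|\xi-k|\le R^{-1}$ and
\[
\lambda\big(\Psi(\cdot\,;R,\xi),B(R^{M-1})\big)<R^{-2M}.
\]
\end{enumerate}
\end{Thm}

The weight $\Psi$ confines functions to a neighborhood of $X\times\C$, where $X$ is a punctured curve of genus two. Mass can escape only through thin channels at the punctures, a mechanism that goes back to Maire's example \cite{Ma80}. The Fourier modes in the last variable are sections of powers of an almost flat line bundle on $X$. The gap is very small only if one of these powers has a holomorphic $1$-form with two prescribed zeros. By Abel's theorem, this forces $\xi$ to be close to an integer.

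Theorem~\ref{det} is proved in \S\S\ref{curve}--\ref{exist}. In \S\ref{last} we combine $m$ detectors to obtain:

\begin{Thm}\label{weights}
For $m,d\ge1$ there are $\eps\in(0,1/2]$ and real polynomials $\varphi_P$ on $\C^{11m+3}$, with $\varphi_P(0)=0$ and depending on $P$ as in Theorem~\ref{dioph}(3), such that:
\begin{enumerate}
\item if $\inf_{\N^m}|P|>0$, then $\varphi_P$ has a gap of order $\eps$;
\item if $P$ has a zero in $\N^m$, then $\lambda(\tau\varphi_P,B)$ stays bounded as $\tau\to\infty$, for every ball $B$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{dioph}]
Put $\varphi=\varphi_P+\sum_{11m+3<j\le q}|z_j|^2$. Both conclusions of Theorem~\ref{weights} persist for $\varphi$: the first by Fubini's theorem, and the second by multiplying test functions by a fixed cutoff in the new variables. Now apply Proposition~\ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
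We use Matiyasevich's theorem in nine unknowns \cite{M70,J82}: every recursively enumerable set $E\subset\N$ has the form
\[
E=\{a: U(a,k)=0\text{ for some }k\in\N^9\}
\]
for a polynomial $U$ with integer coefficients. Choose $E$ whose complement is not recursively enumerable, and apply Theorem~\ref{dioph} with $m=9$ to $P=U(a,\cdot)$. The rational polynomial $\Phi_P$ is computable from $a$. It satisfies the estimate of order $\eps$ if $a\notin E$, and no subelliptic estimate if $a\in E$. An algorithm violating (2) would therefore enumerate the complement of $E$. Finally, (2) implies (1).
\end{proof}

\section{Preliminaries}

\subsection{Basic properties of gaps}
If $|\psi-\psi'|\le A$ on the support of $f$, the Rayleigh quotients of $f$ for $\psi$ and $\psi'$ agree up to a factor $e^{2A}$. For a sum of weights in separate variables, the quotient of a product is the sum of the quotients. Integration by parts gives
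\begin{equation}\label{boch}
\int|f_{\bar z_j}|^2e^{-\psi}\ge-\int\psi_{z_j\bar z_j}|f|^2e^{-\psi},\qquad f\in C_c^\infty .
\end{equation}
We shall often use the function $\kappa_T(t):=t-t^2/T$.

\begin{Lem}\label{models}
\begin{enumerate}
\item There is $c>0$ with $\lambda(A|u|^2-|u|^4,\C)\ge c$ for all $0\le A\le1$.
\item Let $T\ge10$ and $k\in\Z$, $|k|\ge2T$. If $f\in C_c^\infty(\C)$ satisfies $f(e^{i\phi}u)=e^{i(k-1)\phi}f(u)$, then
\[
\int|f_{\bar u}|^2e^{-\kappa_T(|u|^2)}\ge\frac14\int|f|^2e^{-\kappa_T(|u|^2)}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $b=b(t)$, $t=|u|^2$, where $tb'(t)$ has compact support, equals $t$ on $[0,1]$, and has derivative $\ge-1$. Then $b$ is bounded, and
\[
(A|u|^2-|u|^4-2b)_{u\bar u}=A-4t-2(tb')'\le-1 .
\]
Apply \eqref{boch}.

(2) For $r>0$ put $t=r^2$, $w(r)=f(r)e^{-\kappa_T(t)/2}r^{1/2}$ and $\nu=t-2t^2/T-k+1/2$. The left side equals
\[
\frac\pi2\int_0^\infty\Big|w'+\frac\nu rw\Big|^2dr
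=\frac\pi2\int_0^\infty\Big(|w'|^2+\frac{\nu^2+\nu-r\nu'}{r^2}|w|^2\Big)dr,
\]
where $r\nu'=2t(1-4t/T)$. It suffices to show $\nu^2+\nu-r\nu'\ge t$. If $t\ge T/2$, then $-r\nu'\ge2t$ and $\nu^2+\nu\ge-1/4$. If $t\le T/2$, then $|\nu|\ge T$, so the expression is at least $T^2-2T$.
\end{proof}

\subsection{Proof of Proposition~\ref{red}}
Use the coordinates $z=(z',z'')$, $t=\Im z_n$ and $r=\Re z_n+\Phi$. The forms $d\bar z_1,\ldots,d\bar z_{n-1},\db r$ are $\db$-closed, and the dual vector fields are
\begin{equation}\label{frame}
\partial_{\bar z_j}-i\Phi_{\bar z_j}\partial_t,\qquad\partial_r+i\partial_t .
\end{equation}
On forms $e^{i\tau t}u(z,r)$, the operator $\db$ therefore acts as
\[
d_\tau=\sum_jd\bar z_j\wedge(\partial_{\bar z_j}+\tau\Phi_{\bar z_j})+\db r\wedge(\partial_r-\tau).
\]
Given a smooth Hermitian metric independent of $t$, let $Q_\tau(u)=\|d_\tau u\|^2+\|d_\tau^*u\|^2$. Consider the estimate
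\begin{equation}\label{E}
(1+|\tau|)^{2\eps}\|u\|^2\lesssim Q_\tau(u)+\|u\|^2,\qquad\tau\in\R,
\end{equation}
for $(0,q)$ forms $u\in\Dom d_\tau\cap\Dom d_\tau^*$ supported in a fixed neighborhood of $0$ in $\{r\le0\}$. By Friedrichs' lemma it is enough to test smooth forms; see \cite[\S1.2 and Proposition~2.1.1]{H65}.

\smallskip
\emph{Step 1. For the Euclidean metric, \eqref{E} is equivalent to the subelliptic estimate of order $\eps$.}
To obtain \eqref{E}, apply the subelliptic estimate to $\chi(t)e^{i\tau t}u$ with a fixed cutoff $\chi$.

For the converse, let $v\in\Dom\db^*$ be smooth and supported near $0$. The Morrey--Kohn identity and the trace inequality bound the squared norms of the $(0,1)$ derivatives of $v$ by a multiple of $\|\db v\|^2+\|\db^*v\|^2+\|v\|_{W^1}\|v\|$. No pseudoconvexity is needed for this. By \eqref{frame} and the equality $\|\partial_{z_j}v\|=\|\partial_{\bar z_j}v\|$ at fixed $(t,r)$, we get
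\[
\|v\|_{W^1}^2\lesssim\|\db v\|^2+\|\db^*v\|^2+\|\partial_tv\|^2+\|v\|^2.
\]
Hence $\|\nabla_zu\|^2\lesssim Q_\tau(u)+(1+|\tau|)^2\|u\|^2$. For a frequency $\omega$ dual to $z$ we have
\begin{equation}\label{interp}
|\omega|^{2\eps}\le(1+|\tau|)^{2\eps}+(1+|\tau|)^{2\eps-2}|\omega|^2 .
\end{equation}
So \eqref{E} and Plancherel's theorem give the subelliptic estimate.

\smallskip
\emph{Step 2. If \eqref{E} holds for one metric, it holds with $\eps/2$ for any other.}
For results of this kind see \cite{Sw76,CS09}; we give a direct proof. We may assume $|\tau|\ge1$. Take a bounded neighborhood $U$ of $0$ on which \eqref{E} holds for the first metric, and a cutoff $\chi\in C_c^\infty(U)$ equal to $1$ near $0$. Let $\Delta$ be the Laplacian, for the first metric, of the maximal $L^2$ complex $d_\tau$ on $U\cap\{r<0\}$. Let $E$ be its spectral projection onto $[0,|\tau|^\eps]$.

If $v=Ev$ has degree $q$, then $Q_\tau(\chi v)\lesssim|\tau|^\eps\|v\|^2$. By \eqref{E}, $\|\chi v\|^2\lesssim|\tau|^{-\eps}\|v\|^2$. Thus $\|E\chi\|=\|\chi E\|\lesssim|\tau|^{-\eps/2}$ in degree $q$. The operator $A=d_\tau^*\Delta^{-1}(1-E)$ has norm at most $|\tau|^{-\eps/2}$, and for $u=\chi u\in\Dom d_\tau$,
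\[
u=E\chi u+d_\tau Au+Ad_\tau u .
\]
Suppose $u$ also lies in the domain of the adjoint for the second metric, and pair this identity with $u$ in that metric. With $Q_\tau$ now referring to the second metric, we obtain
\[
\|u\|^2\lesssim|\tau|^{-\eps/2}\|u\|\big(\|u\|+Q_\tau(u)^{1/2}\big),
\]
as required.

\smallskip
\emph{Step 3. If $d\bar z_1,\ldots,d\bar z_{n-1},\db r$ are orthonormal, then \eqref{E} holds if and only if $\varphi$ has a gap of order $\eps$.}
The complex is now a tensor product of three complexes, in $z'$, $z''$ and $r$. Hence $Q_\tau=Q'+Q''+Q^r$, and each summand is diagonal with respect to the three partial degrees.

A component containing $\db r$ vanishes at $r=0$, so $Q^r\ge\tau^2\|u\|^2$ on it. On the other components $Q^r=\|(\partial_r-\tau)u\|^2$, which is at least $\tau^2\|u\|^2$ when $\tau<0$. When $\tau>0$, a component of degree $b$ in $z''$ satisfies $Q''\ge2\tau b\|u\|^2$. It remains to consider $\tau>0$ and
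\[
u=\bar fe^{-\tau\varphi}\,d\bar z_1\wedge\cdots\wedge d\bar z_q .
\]
For this form, $\|u\|^2=\int|f|^2e^{-2\tau\varphi}$ and $Q'=\int|\db_{z'}f|^2e^{-2\tau\varphi}$. So a gap of order $\eps$ gives \eqref{E}. Conversely, take $f$ to be the product of $f_0(z')$, $e^{\tau r-\tau|z''|^2}$ and a fixed cutoff in $(z'',r)$. Then $Q''+Q^r\lesssim\|u\|^2$, and \eqref{E} gives the gap.

The three steps prove the proposition.\qed

\section{Resonance estimates on a curve of genus two}\label{curve}

Fix $D\ge1$. Let $R$ be large, $3/2\le\xi\le R$, $R^{-1}\le\theta\le R$ and $0<\mu<1$. Put
\[
\alpha=R^{-D-4},\qquad\beta=\xi\alpha .
\]
In this section and the next, $C$ denotes exponents that depend only on $D$ and may change from line to line. Constants implied by $\lesssim$ and $\asymp$ are independent of $R,\xi,\theta,\mu$.

\subsection{The curve and its weights}
Let $\mathcal C$ be the compact curve
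\[
y^2=S(x):=1+x^2(x^2-\alpha^2)(x^2-\beta^2).
\]
These curves belong to a smooth family of curves of genus two near $y^2=1+x^6$. Norms and distances on $\mathcal C$ refer to a smooth family of conformal metrics, so standard elliptic estimates hold uniformly. The holomorphic $1$-forms are spanned by $dx/y$ and $x\,dx/y$.

Over $|x|<1/2$ the curve consists of two discs $\mathcal D_\pm$, on which $y=\pm\sqrt S$. Over each of $x=\pm\alpha,\pm\beta$ we have $y=\pm1$ exactly. Put
\[
h=\frac1{1-iy},\qquad h_\pm=\frac{1\pm i}2,\qquad B_+=(\beta,1),\quad B_-=(-\beta,-1),
\]
so that $h=h_\pm$ where $y=\pm1$. Consider the meromorphic map
\begin{equation}\label{emb}
Y=\Big(x,\ h,\ \frac1{1-h},\ \frac1{x-\alpha},\ \frac1{x+\alpha},\
\frac{h-h_+}{x-\beta},\ \frac{h-h_-}{x+\beta},\ \frac\mu{x-\beta},\ \frac\mu{x+\beta}\Big).
\end{equation}
Its poles are simple, and we call them \emph{punctures}. They are the points where $x=\infty$, $y=-i$, $y=0$, $x=\pm\alpha$ or $x=\pm\beta$, and their mutual distances are $\gtrsim\alpha$. Let $X$ be their complement in $\mathcal C$, identified with its image in $\C^9$. On $\C^9$ define
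\begin{gather*}
W=W'+W'',\qquad W'=\mu^2\sum_{j=1}^7|Y_j|^2,\qquad W''=|Y_8|^2+|Y_9|^2,\\
a=\tfrac12(\Re Y_2+\Im Y_2)^2|Y_1+\alpha|^2+\tfrac12(\Re Y_2-\Im Y_2)^2|Y_1-\alpha|^2 .
\end{gather*}

On $X$, let $g=|dY|^2$. Let $\ell$ be the distance to the set of punctures, and $\sigma$ the distance to $\{B_+,B_-\}$. From \eqref{emb},
\begin{equation}\label{upper}
W\le R^C\mu^2\ell^{-2},\qquad g\le R^C\ell^{-4}.
\end{equation}
At each puncture, one of the functions $1/x$, $1/h$, $1-h$, $x\pm\alpha$, $x\pm\beta$ is a local coordinate $u$ vanishing there, and $\mu^2|u|^{-2}$ is one of the terms of $W$. Therefore
\begin{equation}\label{lower}
W\ge\mu^2|u|^{-2},\qquad W_{u\bar u}\ge\mu^2|u|^{-4}.
\end{equation}
The punctures $B_\pm$ are special in that only $Y_8$ or $Y_9$ has a pole there. Within distance $c\alpha$ of them, for a small constant $c$, we thus have $\sigma=\ell$ and $g\le R^C(1+\mu^2\ell^{-4})$. Combining these bounds with $\theta\ge R^{-1}$, we obtain on all of $X$
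\begin{equation}\label{key}
\sigma^{-2}g\,e^{-\theta W}\le R^C(\ell+\mu)^{-4}.
\end{equation}

Choose cutoffs $\chi_\pm$ supported in $\mathcal D_\pm$ and equal to $1$ for $|x|\le1/4$. For $b\in\R$ with $|b|\le\beta$ define
\[
\Gamma_b=x\exp\big(\chi_+\log(1-b/x)+\chi_-\log(1+b/x)\big).
\]
This is understood as $x\mp b$ on the part $|x|\le1/4$ of $\mathcal D_\pm$, and as $x$ outside $\mathcal D_+\cup\mathcal D_-$. The smooth form $\Gamma_\beta\,dx/y$ on $\mathcal C$ vanishes only at $B_\pm$, and its norm is $\asymp\sigma$. The function $h\Gamma_{-\alpha}$ has no zeros on $X$.

\begin{Lem}\label{flat}
On $X$ we have $a=|h\Gamma_{-\alpha}|^2(1+O(\alpha))$.
\end{Lem}

\begin{proof}
We have $a/|h|^2=(1-w)|x+\alpha|^2+w|x-\alpha|^2$, where
\[
w=\frac{(\Re h-\Im h)^2}{2|h|^2}\in[0,1].
\]
This proves the claim for $|x|\ge1/4$. On $\mathcal D_+$, the function $\Re h-\Im h$ vanishes at $x=-\alpha$, so $w\lesssim|x+\alpha|^2$. Since $|x-\alpha|^2-|x+\alpha|^2=O(\alpha)$, the claim follows there. On $\mathcal D_-$ use $1-w\lesssim|x-\alpha|^2$ in the same way.
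\end{proof}

\subsection{The estimate}
We need a quantitative form of the fact that a nontrivial line bundle of degree zero has no holomorphic sections.

\begin{Lem}\label{hodge}
Let $\vartheta$ be a smooth $(0,1)$ form on $\mathcal C$ with sufficiently small supremum, and let $\delta$ be the norm of its harmonic part. If $\delta>0$, then
\[
\|F\|_{L^2}\lesssim\delta^{-1}\|\db F+\vartheta F\|_{L^{8/7}},\qquad F\in C^\infty(\mathcal C).
\]
If $\delta=0$, the equation $\db F+\vartheta F=0$ has a solution with $|F|\asymp1$.
\end{Lem}

\begin{proof}
Write $\vartheta=\vartheta_0+\db b$, with $\vartheta_0$ harmonic and $\sup|b|\lesssim\sup|\vartheta|$. If $\delta=0$, take $F=e^{-b}$. Otherwise put $G=e^bF$ and $E=\db G+\vartheta_0G$. Write $G=G_0+G_1$, where $G_0$ is the mean of $G$. The fundamental solution of $\db$ lies in $L^{8/5}$, so Young's inequality gives
\[
\|G_1\|_{L^2}\lesssim\|E\|_{L^{8/7}}+\delta\|G\|_{L^2}.
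\]
Integrating $E$ against the holomorphic form $\overline{\vartheta_0}$ gives
\[
\delta^2|G_0|\lesssim\delta\|E\|_{L^{8/7}}+\delta^2\|G_1\|_{L^2}.
\]
Combine the two inequalities and absorb the term $\delta\|G\|_{L^2}$.
\end{proof}

For $k\in\Z$ and a smooth compactly supported $(1,0)$ form $\eta$ on $X$, put
\[
I_k(\eta)=\int_X|\eta|^2a^{-k}e^{\theta W},\qquad
J_k(\eta)=\int_Xg^{-1}|\db\eta|^2a^{-k}e^{\theta W}.
\]
Neither integral depends on the conformal metric chosen on $\mathcal C$.

\begin{Pro}\label{res}
There is $C$ such that the following hold for large $R$ and $\mu\le R^{-C}$.
\begin{enumerate}
\item If $\dist(\xi,\Z)\ge R^{-D}$ and $|k|\le2R^3$, then $I_k(\eta)\le R^C\mu^{-5/2}J_k(\eta)$, uniformly in $k$ and $\eta$.
\item For each fixed $k\ge2$ there are $\xi$ with $|\xi-k|\le R^{-1}$ and a holomorphic $1$-form $\eta$ on $X$ with $|\eta|^2a^{-k}\asymp\sigma^2$.
\end{enumerate}
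\end{Pro}

\begin{proof}
Write $\eta=(h\Gamma_{-\alpha})^k\,\Gamma_\beta F\,dx/y$. Since $|k|\alpha\le1$, Lemma~\ref{flat} gives
\begin{equation}\label{norms}
|\eta|^2a^{-k}\asymp\sigma^2|F|^2,\qquad
|\db\eta|^2a^{-k}\asymp\sigma^2|\db F+\vartheta F|^2,
\end{equation}
where
\[
\vartheta=\sum_\pm\big(k\log(1\pm\alpha/x)+\log(1\mp\beta/x)\big)\,\db\chi_\pm=O(R^3\alpha).
\]

We compute the harmonic part of $\vartheta$. If $U$ is holomorphic on $\mathcal D_\pm$ and vanishes at $x=0$, Stokes' theorem and the residue theorem give
\[
\int\log(1-b/x)\,\db\chi_\pm\wedge dU=2\pi i\,U(b).
\]
The function $\mathcal A(x)=\int_0^xS^{-1/2}dx$ is odd, and $\int_0^xxS^{-1/2}dx$ is even. Adding the contributions of the two discs, we find
\begin{equation}\label{abel}
\int\vartheta\wedge\frac{dx}y=4\pi i\big(\mathcal A(\beta)-k\mathcal A(\alpha)\big),
\qquad\int\vartheta\wedge\frac{x\,dx}y=0 .
\end{equation}
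Since $S=1+O(\beta^6)$ for $|x|\le\beta$, we have
\begin{equation}\label{approx}
\mathcal A(\beta)-k\mathcal A(\alpha)=\alpha\big(\xi-k+O(R^9\alpha^6)\big).
\end{equation}

To prove (2), note that the left side of \eqref{approx} is real and continuous in $\xi$, and changes sign on $[k-R^{-1},k+R^{-1}]$. At a zero, $\vartheta$ has no harmonic part by \eqref{abel}. Lemma~\ref{hodge} and \eqref{norms} give the required form.

To prove (1), extend $F$ by zero to $\mathcal C$. By \eqref{abel} and \eqref{approx}, the harmonic part of $\vartheta$ has norm $\delta\gtrsim\alpha R^{-D}$. H\"older's inequality, \eqref{norms} and \eqref{key} give
\[
\|\db F+\vartheta F\|_{L^{8/7}}^2\lesssim J_k(\eta)\,\big\|\sigma^{-2}ge^{-\theta W}\big\|_{L^{4/3}}
\le R^C\mu^{-5/2}J_k(\eta).
\]
Hence, by Lemma~\ref{hodge},
\begin{equation}\label{bulk}
\|F\|_{L^2}^2\le R^C\mu^{-5/2}J_k(\eta).
\end{equation}

It remains to restore the factor $e^{\theta W}$. By \eqref{upper} we can choose $r=\mu R^C$ so that $\theta W\le1$ outside the coordinate discs $|u|<r$ around the punctures. The doubled discs are disjoint because $\mu$ is small. The part of $I_k(\eta)$ outside the discs is $\lesssim\|F\|_{L^2}^2$.

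In a doubled disc write $\Gamma_\beta F\,dx/y=w(u)\,du$. The function $h\Gamma_{-\alpha}$ is holomorphic on the punctured disc, so $|\db\eta|^2a^{-k}\asymp|w_{\bar u}|^2$ there. Let $\chi$ be a cutoff supported in $|u|<2r$ and equal to $1$ for $|u|\le r$, with $|d\chi|\lesssim r^{-1}$. Apply \eqref{boch} to $\chi w$ on the punctured disc, with $e^{-\psi}=|u|^4e^{\theta W}$. By \eqref{lower} and \eqref{upper},
\[
\theta\mu^2\int|\chi w|^2e^{\theta W}\le\int|(\chi w)_{\bar u}|^2|u|^4e^{\theta W}
\lesssim R^CJ_k(\eta)+r^2\|F\|_{L^2}^2 .
\]
Divide by $\theta\mu^2$, sum over the punctures, and use \eqref{bulk}.
\end{proof}

\section{Existence of integer detectors}\label{exist}

We prove Theorem~\ref{det}. Set
\[
\mu=R^{-2M_0},\qquad M=3M_0,\qquad\text{so that}\quad R^{-2M}=\mu^3 ,
\]
where the integer $M_0$ is large compared with all the exponents $C$. Exponents that may also depend on $M$ and on later choices are denoted by $C'$.

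The curve $X$ is the zero set of the polynomial map $H=(H_2,\ldots,H_9)\colon\C^9\to\C^8$ given by
\[
\begin{aligned}
H_2&=Y_2^2S(Y_1)+(1-Y_2)^2,& H_3&=(1-Y_2)Y_3-1,\\
H_4&=(Y_1-\alpha)Y_4-1,& H_5&=(Y_1+\alpha)Y_5-1,\\
H_6&=Y_6-\mu^{-1}(Y_2-h_+)Y_8,& H_7&=Y_7-\mu^{-1}(Y_2-h_-)Y_9,\\
H_8&=(Y_1-\beta)Y_8-\mu,& H_9&=(Y_1+\beta)Y_9-\mu .
\end{aligned}
\]
For $Z=(Y,\zeta)\in\C^9\times\C$ define
\begin{equation}\label{Psi}
\Psi=\psi+\kappa_T(\Lambda'|H|^2),\qquad
\psi=-W+\kappa_{R^2}(\Lambda a|\zeta|^2).
\end{equation}
Here $\Lambda$, $T$, $\Lambda'$ are large integer powers of $R$, chosen in this order. Then $\Psi$ is a polynomial of the required form.

\subsection{The estimate on $X\times\C$}
Put $X_M=X\cap B(2R^M)$ and $t=\Lambda a|\zeta|^2$. On $X_M$ we have $a\ge R^{-C'}$ by Lemma~\ref{flat}, and $g^{-1}|da|^2\le R^{C'}$. Choose $\Lambda$ so large that on $X_M\times\C$
\begin{equation}\label{Lam}
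\Lambda a\ge2R^2,\qquad\text{and}\qquad
|\zeta|^2g^{-1}|d\log a|^2\le1\quad\text{if }t\le2R^2 .
\end{equation}

\begin{Lem}\label{surface}
Let $\dist(\xi,\Z)\ge R^{-D}$. Let $\eta$ be a $(1,0)$ form on $X$ depending smoothly on $\zeta$, with compact support in $X_M\times\C$. Then
\[
\int|\eta|^2e^{-\theta\psi}\le R^C\mu^{-5/2}\int\big(g^{-1}|\db_X\eta|^2+|\eta_{\bar\zeta}|^2\big)e^{-\theta\psi}.
\]
\end{Lem}

\begin{proof}
Both sides split over Fourier modes in $\arg\zeta$. So we may assume that $\eta$ is multiplied by $e^{i(k-1)\phi}$ when $\zeta$ is multiplied by $e^{i\phi}$, for some $k\in\Z$.

Suppose $|k|>2R^3$. We have $\theta\kappa_{R^2}(t)=\kappa_{\theta R^2}(\theta t)$, with $R\le\theta R^2\le R^3$. At each point of $X_M$ apply Lemma~\ref{models}(2) in the variable $(\theta\Lambda a)^{1/2}\zeta$. Since $\theta\Lambda a\ge1$, this proves the estimate.

Suppose $|k|\le2R^3$. For $\zeta\neq0$ write $\eta=\zeta^{k-1}\gamma_t$, where $\gamma_t$ is a compactly supported form on $X$ for each $t>0$. In a local coordinate $u$ on $X$, the vector field
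\[
\partial_{\bar u}-(\log a)_{\bar u}\,\bar\zeta\,\partial_{\bar\zeta}
\]
annihilates both $t$ and $\zeta$. Hence \eqref{Lam} gives, for $t\le2R^2$,
\[
|\zeta|^{2k-2}g^{-1}|\db\gamma_t|^2\lesssim g^{-1}|\db_X\eta|^2+|\eta_{\bar\zeta}|^2 .
\]
After integration over $\arg\zeta$, the measure $|\zeta|^{2k-2}dA(\zeta)$ becomes $\pi t^{k-1}(\Lambda a)^{-k}dt$. Apply Proposition~\ref{res}(1) to each $\gamma_t$ and integrate in $t$. This bounds the integral of $|\eta|^2e^{-\theta\psi}$ over $\{t\le2R^2\}$ as required.

For $t\ge R^2$ we have $-\theta\psi_{\zeta\bar\zeta}\ge3\theta\Lambda a$. Multiply $\eta$ by a cutoff in $t$ that vanishes for $t\le R^2$ and equals $1$ for $t\ge2R^2$. Its $\bar\zeta$ derivative has square $\lesssim\Lambda aR^{-2}$. At each point of $X_M$, \eqref{boch} gives
\[
\int_{t\ge2R^2}|\eta|^2e^{-\theta\psi}\lesssim
\frac1{\theta\Lambda a}\int|\eta_{\bar\zeta}|^2e^{-\theta\psi}
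+\frac1{\theta R^2}\int_{t\le2R^2}|\eta|^2e^{-\theta\psi}.
\]
Both coefficients are at most $1$. Integration over $X_M$ completes the proof.
\end{proof}

\subsection{Coordinates near the curve}
The matrix $\partial H/\partial(Y_2,\ldots,Y_9)$ is triangular after reordering. Its diagonal entries are $\partial_{Y_2}H_2$, $1-Y_2$, $Y_1\pm\alpha$, $Y_1\pm\beta$ and $1$, and
\[
Y_2\,\partial_{Y_2}H_2=2H_2-2(1-Y_2).
\]
Where $|Y|\le3R^M$ and $|H|\le R^{-C'}$, the formulas for $H$ bound all these entries below by a negative power of $R$. So the inverse matrix is bounded by a power of $R$.

Apply the implicit function theorem with $Y_1$ as a parameter. If $\varrho$ is a sufficiently small power of $R$, we obtain a biholomorphic map $(p,c)\mapsto Y(p,c)$ from $X_M\times\{c\in\C^8:|c|<\varrho\}$ onto an open set containing $\{|Y|\le R^M,\ |H|<\varrho\}$, such that
\[
H(Y(p,c))=c,\qquad Y_1(p,c)=x(p).
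\]
Moreover, $Y(p,c)-p$ and its derivative in $x$ are bounded by $R^{C'}\varrho$, with $C'$ independent of $\varrho$. Decreasing $\varrho$, we arrange two things for $|\zeta|\le R^M$. First, the metric induced on each slice $\{H=c\}$ is comparable to that of $X$. Second, the values of $W'$, $W''$, $t$ and $\theta\psi$ at $Y(p,c)$ and at $p$ differ by $o(1)$.

Let $\mathcal J$ be the determinant of the above matrix. It is holomorphic and has no zeros in this neighborhood. Up to a constant factor,
\begin{equation}\label{vol}
dV(Y)=|dx/\mathcal J|^2\,dV(c).
\end{equation}

Finally, choose $C_1$ such that $|\nabla H|^2$ and $|\sum_j\psi_{Y_j\bar Y_j}|$ are at most $R^{C_1}$ on $B(R^M)\subset\C^{10}$. Take
\[
T=R^{C_1+1},\qquad\Lambda'\ge3T\varrho^{-2}.
\]

\subsection{Proof of (D1)}
Let $f\in C_c^\infty(B(R^M))$, and take norms with weight $e^{-\theta\Psi}$. Put $s=\Lambda'|H|^2$. Since $\partial_{Y_6}H_6=1$, we have $|\nabla H|\ge1$ everywhere. For $s\ge T$ we have $\kappa_T'(s)\le-1$ and $\kappa_T''(s)<0$, and so
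\[
-\sum_j\Psi_{Y_j\bar Y_j}\ge\Lambda'-R^{C_1}\ge\Lambda'/2 .
\]
Multiply $f$ by a cutoff in $s$ that vanishes for $s\le T$ and equals $1$ for $s\ge2T$. Its gradient has square $\lesssim\Lambda'R^{C_1}/T\le\theta\Lambda'$. Hence \eqref{boch} gives
\[
\|f\|^2\lesssim\|\db f\|^2+\int_{s\le2T}|f|^2e^{-\theta\Psi}.
\]

The last integral involves only slices $\{H=c\}$ with $|c|<\varrho$. On each of them the term $\kappa_T(s)$ is constant, and we apply Lemma~\ref{surface} to $\eta=f\,dx/\mathcal J$. Integrating in $c$ by \eqref{vol}, we get
\[
\|f\|^2\le R^C\mu^{-5/2}\|\db f\|^2 .
\]
The gap is therefore at least $R^{-C-5M_0}$. This exceeds $R^{1-6M_0}=R^{1-2M}$ by the choice of $M_0$.\qed

\subsection{Proof of (D2)}
Here $\theta=1$, and constants may depend on $k$. Take $\xi$ and $\eta$ from Proposition~\ref{res}(2). Define a holomorphic function near the curve by
\[
G(Y(p,c))=(\eta/dx)(p)\,\mathcal J(Y(p,c)).
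\]
Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $s=\Lambda'|H|^2$ as before, put
\[
f=G\,\zeta^{k-1}\,\chi(W')\,\chi(W''/4)\,\chi(8t/R^2)\,\chi(8s/T).
\]
On its support $|H|<\varrho$, $|Y|\lesssim\mu^{-1}$, $|\zeta|\le1$ and $W\le10$. In particular $f\in C_c^\infty(B(R^{M-1}))$.

We use \eqref{vol} and integrate first in $\zeta$ and $c$. This produces the factor $Na^{-k}$ up to bounded constants, where $N=\Lambda^{-k}(\Lambda')^{-8}$. Since $|\eta|^2a^{-k}\asymp\sigma^2$, we obtain $\|f\|^2\gtrsim N$. Only derivatives of the four cutoffs contribute to $\|\db f\|^2$.

The gradient of $\chi(W')$ is $O(\mu)$. By \eqref{upper} it is supported where $\ell\le R^C\mu$, a set of area at most $R^C\mu^2$. Its contribution is at most $NR^C\mu^4$.

The gradient of $\chi(W''/4)$ is $O(1)$. On its support, $|x-\beta|\le\mu$ or $|x+\beta|\le\mu$. In the first case $Y_9=o(1)$, so $|Y_8|^2\ge3$. If the point lies in $\mathcal D_-$, then $|h-h_+|=1+o(1)$. Thus $W'\ge|\mu Y_6|^2>2$ and $\chi(W')=0$ there. The second case is symmetric. So only points with $\sigma\lesssim\mu$ contribute, and their contribution is $O(N\mu^4)$.

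The last two cutoffs have gradients bounded by a power of $R$. These are supported where $\kappa_{R^2}(t)\ge R^2/10$ or $\kappa_T(s)\ge T/10$. They contribute $O(NR^{C'}e^{-R/10})$.

The Rayleigh quotient of $f$ is therefore $O(R^C\mu^4)$, which is less than $\mu^3=R^{-2M}$. This completes the proof of Theorem~\ref{det}.\qed

\section{Proof of Theorem~\ref{weights} and Corollary~\ref{fields}}\label{last}

Take $M$ and $\Psi$ from Theorem~\ref{det} with $D=d$. We use $11m+3$ complex variables
\[
s=(s_0,\ldots,s_m)\in\C^{m+1},\qquad v_1,v_2\in\C,\qquad y_1,\ldots,y_m\in\C^{10}.
\]
Put
\[
\rho=|s_0|^2,\qquad\xi_j=\frac32+\frac{|s_j|^2}\rho,\qquad
\widehat P=P(\xi_1-2,\ldots,\xi_m-2),
\]
and define
\begin{equation}\label{phi}
\begin{split}
\varphi_P={}&|s|^2+\big(\rho^{(K-1)/2}|v_1|^2-|v_1|^4\big)
-\rho^K\big(1+\rho^{-2}\widehat P^{\,2}\big)|v_2|^2\\
&+\rho^K\sum_{j=1}^m\Psi(\rho^{-M}y_j;\rho^{-1},\xi_j).
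\end{split}
\end{equation}
Here $K$ is a large odd integer depending only on $d$ and $\Psi$. For large $K$ all denominators cancel. Then $\varphi_P$ is a polynomial, and $\varphi_P-|s|^2+|v_1|^4$ is divisible by $\rho^2$. Its coefficients are rational polynomials of degree at most two in those of $P$.

\subsection{Equations without solutions}
Suppose $c_P:=\inf_{\N^m}|P|>0$, and let $B$ be a sufficiently small ball. Fix $\tau\ge1$ and a value of $s$ with $s_0\ne0$, and put
\[
R=\rho^{-1},\qquad\theta=\tau\rho^K .
\]
Then $R$ is large and $3/2\le\xi_j\le R$. With $s$ fixed, $\tau\varphi_P$ is a sum of weights in the separate variables $v_1,v_2,y_1,\ldots,y_m$. By Fubini's theorem it suffices to show that one of these weights has gap $\gtrsim\tau^{1/(K+1)}$, uniformly in $s$.

\emph{Case $\theta\le R^{-1}$.} In the variable $u=\tau^{1/4}v_1$ the first weight is $A|u|^2-|u|^4$, with $A^2=\theta R\le1$. By Lemma~\ref{models}(1), the gap in $v_1$ is $\gtrsim\tau^{1/2}$.

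\emph{Case $\theta\ge R$.} By \eqref{boch}, the gap in $v_2$ is at least $\theta$. Also $\tau=\theta R^K\le\theta^{K+1}$.

\emph{Case $R^{-1}\le\theta\le R$.} Now $\tau\le R^{K+1}$, so we need a gap $\gtrsim R$. Suppose that $\dist(\xi_j,\Z)\ge R^{-d}$ for some $j$. Then (D1), in the variable $Z=R^My_j$, shows that the gap in $y_j$ is at least $R^{2M}R^{1-2M}=R$.

Otherwise each $\xi_j-2$ is within $R^{-d}$ of an element of $\N$. The gradient of $P$ is $O(R^{d-1})$ in the relevant range, so
\[
|\widehat P|\ge c_P-O(R^{-1})\ge c_P/2 .
\]
By \eqref{boch}, the gap in $v_2$ is at least $\theta R^2\widehat P^{\,2}\ge c_P^2R/4$.

Thus $\varphi_P$ has a gap of order $1/(2K+2)$.

\subsection{Equations with a solution}
Suppose $P(k)=0$ with $k\in\N^m$, and let $B$ be any ball. For large $\tau$ put $R=\tau^{1/K}$. Apply (D2) to each $k_j+2$. We obtain numbers $\xi_j^0$ and functions $G_j\in C_c^\infty(B(R^{M-1}))$ with Rayleigh quotients less than $R^{-2M}$. Choose $s^0$ at which $\rho=R^{-1}$ and $\xi_j=\xi_j^0$. Then $s^0=O(R^{-1/2})$ and $\widehat P(s^0)=O(R^{-1})$.

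With $\chi$ as in \S\ref{exist} and a fixed nonzero test function $\chi_0$ of small support, put
\[
f=e^{\tau s\cdot\overline{s^0}}\,\chi\big(\tau R^{-2}|s-s^0|^2\big)\cdot
\chi\big(\tau^{1/2}|v_1|^2\big)\cdot\chi_0(v_2)\cdot\prod_{j=1}^mG_j(R^My_j).
\]
For large $\tau$, the support of $f$ lies in $B$.

The function $\tau(\varphi_P-|s|^2)$ is a polynomial, independent of $K$, in the quantities
\[
\tau\rho^K,\quad\tau^{1/2}\rho^{(K-1)/2},\quad\rho^{\pm1},\quad\xi_j,\quad
\rho^{-M}y_j,\quad\tau^{1/4}v_1,\quad v_2
\]
and their conjugates. On the support of $f$ these are $O(R^M)$, and $|s-s^0|\lesssim R^{1-K/2}$. Replacing $s$ by $s^0$ changes them by $O(R^{M+2-K/2})$. If $K$ was chosen large enough in terms of $d$ and $\Psi$, this changes $\tau(\varphi_P-|s|^2)$ by a bounded amount.

We may therefore make this replacement. The weight becomes a sum in separate variables, and we estimate the Rayleigh quotient of each factor of $f$.
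\begin{itemize}
\item In $s$, the density is a constant times $e^{-\tau|s-s^0|^2}$, cut off where the exponent has size $R^2$. The quotient tends to $0$.
\item In $u=\tau^{1/4}v_1$, the weight is $R^{1/2}|u|^2-|u|^4$, cut off at $|u|\asymp1$. The quotient in $v_1$ is $O(\tau^{1/2}R^{1/2}e^{-\sqrt R})$.
\item In $v_2$, the weight $-(1+R^2\widehat P^{\,2})|v_2|^2$ is bounded. The quotient is $O(1)$.
\item In $y_j$, the quotient is less than $R^{2M}R^{-2M}=1$.
\end{itemize}
Hence $\lambda(\tau\varphi_P,B)=O(1)$. Theorem~\ref{weights} is proved.\qed

\subsection{Proof of Corollary~\ref{fields}}
Take $\varphi$ as in the proof of Theorem~\ref{dioph}. By \eqref{phi}, $\varphi_{s_0\bar s_0}\ge1/2$ near $0$. For $u=e^{-i\tau t}e^{-\tau\varphi}f(z)$ we have
\[
L_ju=e^{-i\tau t}e^{-\tau\varphi}f_{\bar z_j}.
\]
The estimate in the corollary, applied to $u$ times a fixed cutoff in $t$, thus implies that $\varphi$ has a gap of order $\eps$.

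Conversely, suppose $\varphi$ has a gap of order $\eps\le1/2$. Then
\[
|\tau|^{2\eps}\int|f|^2e^{-2\tau\varphi}\lesssim\int|\db f|^2e^{-2\tau\varphi}
\]
for large positive $\tau$. For negative $\tau$ with $|\tau|\ge1$ the same bound follows from \eqref{boch} in the variable $s_0$. At frequency $\tau$ we also have
\[
\|\nabla_zu\|\lesssim\sum_j\|L_ju\|+|\tau|\|u\| .
\]
So \eqref{interp} and Plancherel's theorem give the estimate. By Theorem~\ref{weights}, for $P$ with integer coefficients the estimate holds exactly when $P$ has no zero in $\N^m$. We conclude as in the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{CPW15}
\bibitem[Ar70]{Ar70} V.I. Arnold, Algebraic unsolvability of the problem of Lyapunov stability and the problem of topological classification of singular points of an analytic system of differential equations, \emph{Funct. Anal. Appl.} 4 (1970), 173--180.
\bibitem[Ca83]{Ca83} D. Catlin, Necessary conditions for subellipticity of the $\db$-Neumann problem, \emph{Ann. of Math.} 117 (1983), 147--171.
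\bibitem[Ca87]{Ca87} D. Catlin, Subelliptic estimates for the $\db$-Neumann problem on pseudoconvex domains, \emph{Ann. of Math.} 126 (1987), 131--191.
\bibitem[CD10]{CD10} D. Catlin and J.P. D'Angelo, Subelliptic estimates, in \emph{Complex Analysis}, Birkh\"auser, 2010; arXiv:0906.0009.
\bibitem[CS09]{CS09} M. \c Celik and E.J. Straube, Observations regarding compactness in the $\db$-Neumann problem, \emph{Complex Var. Elliptic Equ.} 54 (2009), 173--186.
\bibitem[CPW15]{CPW15} T. Cubitt, D. P\'erez-Garc\'ia and M. Wolf, Undecidability of the spectral gap, \emph{Nature} 528 (2015), 207--211.
\bibitem[DMR76]{DMR76} M. Davis, Yu. Matiyasevich and J. Robinson, Hilbert's tenth problem. Diophantine equations: positive aspects of a negative solution, \emph{Proc. Sympos. Pure Math.} 28 (1976), 323--378.
\bibitem[DL84]{DL84} J. Denef and L. Lipshitz, Power series solutions of algebraic differential equations, \emph{Math. Ann.} 267 (1984), 213--238.
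\bibitem[De80]{De80} M. Derridj, In\'egalit\'es a priori et estimation sous-elliptique pour $\db$ dans des ouverts non pseudoconvexes, \emph{Math. Ann.} 249 (1980), 27--48.
\bibitem[DF78]{DF78} K. Diederich and J.E. Forn\ae ss, Pseudoconvex domains with real-analytic boundary, \emph{Ann. of Math.} 107 (1978), 371--384.
\bibitem[Ho85]{Ho85} L.-H. Ho, Subellipticity of the $\db$-Neumann problem on nonpseudoconvex domains, \emph{Trans. Amer. Math. Soc.} 291 (1985), 43--73.
\bibitem[H65]{H65} L. H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, \emph{Acta Math.} 113 (1965), 89--152.
\bibitem[J82]{J82} J.P. Jones, Universal Diophantine equation, \emph{J. Symbolic Logic} 47 (1982), 549--571.
\bibitem[JT06]{JT06} J.-L. Journ\'e and J.-M. Tr\'epreau, Hypoellipticit\'e sans sous-ellipticit\'e: le cas des syst\`emes de $n$ champs de vecteurs complexes en $(n+1)$ variables, \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole Polytechnique, 2005--2006.
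\bibitem[KhZ11]{KhZ11} T.V. Khanh and G. Zampieri, Subellipticity of the $\db$-Neumann problem on a weakly $q$-pseudoconvex/concave domain, \emph{Adv. Math.} 228 (2011), 1938--1965.
\bibitem[KZ20]{KZ20} S.-Y. Kim and D. Zaitsev, Triangular resolutions and effectiveness for holomorphic subelliptic multipliers, \emph{Adv. Math.} 387 (2021); arXiv:2003.06482.
\bibitem[KZ21]{KZ21} S.-Y. Kim and D. Zaitsev, $q$-effectiveness for holomorphic subelliptic multipliers, arXiv:2112.14974.
\bibitem[K79]{K79} J.J. Kohn, Subellipticity of the $\db$-Neumann problem on pseudo-convex domains: sufficient conditions, \emph{Acta Math.} 142 (1979), 79--122.
\bibitem[K05]{K05} J.J. Kohn, Hypoellipticity and loss of derivatives, \emph{Ann. of Math.} 162 (2005), 943--986.
\bibitem[Ma80]{Ma80} H.-M. Maire, Hypoelliptic overdetermined systems of partial differential equations, \emph{Comm. Partial Differential Equations} 5 (1980), 331--380.
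\bibitem[M70]{M70} Yu. Matiyasevich, The Diophantineness of enumerable sets, \emph{Dokl. Akad. Nauk SSSR} 191 (1970), 279--282.
\bibitem[S10]{S10} Y.-T. Siu, Effective termination of Kohn's algorithm for subelliptic multipliers, \emph{Pure Appl. Math. Q.} 6 (2010), 1169--1241.
\bibitem[S17]{S17} Y.-T. Siu, New procedure to generate multipliers in complex Neumann problem and effective Kohn algorithm, \emph{Sci. China Math.} 60 (2017), 1101--1128.
\bibitem[Sw76]{Sw76} W.J. Sweeney, A condition for subellipticity in Spencer's Neumann problem, \emph{J. Differential Equations} 21 (1976), 316--362.
\end{thebibliography}
\end{document}
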